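\documentclass[12pt]{amsart}

\title[Standing and Three-Dimensional Interfacial Waves]{Global Bifurcation of Standing and Three-Dimensional Interfacial Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\ep}{\epsilon}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
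\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\begin{abstract}
We study waves on the interface between two deep ideal fluids when gravity is the only restoring force. For a single fluid, standing waves and doubly periodic traveling waves are obstructed by small divisors, and the known constructions give small solutions on Cantor sets of parameters. We show that the obstruction disappears when the two fluids are in relative motion, however weak the shear and however light the upper fluid: both problems become elliptic. We then prove a global bifurcation theorem for each. It yields connected sets of analytic waves which are genuinely time-dependent, or genuinely three-dimensional, and it allows arbitrary resonances among the linear oscillations. These sets are never compact. They continue until the slope loses its H\"older bound, ellipticity is lost, the period or speed becomes unbounded, or a non-flat two-dimensional traveling wave is reached.
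\end{abstract}

\maketitle

\section{Introduction}

Two ideal fluids with constant densities $\rho_1>\rho_2>0$ fill the regions below and above a free interface and have infinite vertical extent. Each flow is irrotational, so the interface is a vortex sheet. Far from it the fluids move horizontally with different constant velocities, whose difference we call the \emph{shear}. Gravity acts downward with acceleration $g>0$, and there is no surface tension. The horizontal dimension is $d=1$ or $d=2$. Wind blowing over deep water is the basic example.

Ambrose, Strauss and Wright \cite{ASW} proved a global bifurcation theorem for two-dimensional periodic traveling waves on such an interface in the presence of surface tension, which supplies their compactness. They observed that their waves are examples of vortex sheets which exist for all time, and they suggested an extension to three dimensions. In the present work we construct global families of the two classical kinds of periodic waves that are \emph{not} two-dimensional traveling waves, namely standing waves and doubly periodic traveling waves. We do so without surface tension.

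We work in the frame in which the density-weighted mean of the two far-field velocities is zero, with the $x_1$-axis along the shear. A small wave with wave vector $k$ then has frequency $\Omega(k)$, where
\begin{equation}\label{dispersion}
\Omega(k)^2=G|k|-\sigma^2k_1^2 .
\end{equation}
Here $G$ is $g$ times the Atwood number and $\sigma>0$ is proportional to the shear. We call $k\neq0$ \emph{stable} if the right side is positive, in which case we take $\Omega(k)>0$, and \emph{marginal} if it is zero. The following is an informal version of our result; the precise one is Theorem \ref{technical}.

\begin{theorem}\label{main}{\bf (Main Theorem)}
Fix $\rho_1>\rho_2>0$, $g>0$ and any non-zero shear.
\begin{enumerate}
\item[(S)] Let $d=1$, let the horizontal period be $2\pi$, and suppose that no non-zero integer is marginal. For each stable integer $k\geq1$ there is a connected set of solutions, $2\pi$-periodic in $x-ct$ and in $\omega t$, which emanates from the flat state at $c=0$, $\omega=\Omega(k)$. None of its non-flat members is a traveling wave.
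\item[(T)] Let $d=2$, and fix a period lattice whose dual contains no non-zero vector that is marginal or perpendicular to the shear. Take two stable dual vectors, some positive combination of which is non-zero and perpendicular to the shear. There is a connected set of doubly periodic traveling waves which emanates from the flat state at a velocity $c$ for which both modes are steady. None of its non-flat members is two-dimensional.
\end{enumerate}
All of these waves have real-analytic interfaces and zero mean momentum in the direction of the shear. Each connected set has at least one of the following properties:
\begin{enumerate}[(a)]
\item its interfaces are unbounded in $C^{1,\theta}$ for every $\theta>0$;
\item ellipticity degenerates: in case (S) the jump in velocity across the interface takes arbitrarily small values, and in case (T) the determinant of the two horizontal velocities on the interface, in the frame of the wave, does so;
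\item it contains waves with arbitrarily large speed $|c|$ or, in case (S), arbitrarily long time period;
\item its closure contains a non-flat two-dimensional traveling wave with zero momentum.
\end{enumerate}
\end{theorem}

The period $2\pi$ is only a normalization. There is no Diophantine condition, and any number of linear modes may be in resonance at the bifurcation point. In contrast with the usual alternative of Rabinowitz \cite{R}, and with outcome (e) of \cite{ASW}, a return to the flat state is not on the list. The connected set may pass through other flat states, but one of (a)--(d) must still occur.

For a single fluid, standing gravity waves were constructed by Plotnikov and Toland \cite{PT} and by Iooss, Plotnikov and Toland \cite{IPT}, and doubly periodic gravity waves by Iooss and Plotnikov \cite{IP1}, \cite{IP2}. These works use Nash--Moser iteration and give small waves for parameters in a Cantor set. The same is true of the standing gravity-capillary waves of \cite{AB} and the quasi-periodic waves of \cite{BBHM}. Large time-periodic waves have been computed numerically, for instance in \cite{AW} and \cite{Wil}. We know of no earlier global bifurcation theorem for standing waves of one or two ideal fluids.

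In three dimensions surface tension removes the small divisors. Small gravity-capillary waves were found in \cite{RS} and \cite{CN}, and global curves of them were recently obtained by Hilder, To and Wahl\'en \cite{HTW}. We know of no earlier continuum of three-dimensional pure gravity waves. Without surface tension, the global theory of interfacial waves, from Amick and Turner \cite{AT} to Chen, Walsh and Wheeler \cite{CWW}, has been steady and two-dimensional.

The mechanism is visible at the linear level. In both cases the wave is a function on a two-dimensional torus, and the two fluids differentiate it along two \emph{different} constant vector fields $X_1$ and $X_2$. The linearized operator is
$$-\left(\rho_1X_1^2+\rho_2X_2^2\right)|D|^{-1}-G .$$
For one fluid there is a single square, and the symbol vanishes on an unbounded curve which passes close to infinitely many lattice points. For two fluids with shear there is a sum of two independent squares, and the curve is bounded. We prove that this ellipticity persists at any amplitude until (b) occurs.

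That a two-dimensional vortex sheet obeys an elliptic equation in space-time is well known. It was used by Duchon and Robert \cite{DR} to construct decaying solutions, by Lebeau \cite{Le}, Kamotski and Lebeau \cite{KL} and Wu \cite{Wu} to prove regularity, and by Milgrom and Ambrose \cite{MA} to solve boundary value problems in time. Two non-parallel tangent fields play a similar role for current-vortex sheets \cite{CMST}. The variational structure of the Kelvin--Helmholtz problem was developed by Benjamin and Bridges \cite{BB}. Treating the wave velocity as a Lagrange multiplier for the momentum follows Craig and Nicholls \cite{CN}. The principle that bifurcation points of one sign cannot cancel goes back to Alexander and Yorke \cite{AY}; see also \cite{Ry}.

The result has limits. We treat interfaces which are graphs, so overturning is included in (a), and we do not decide which of (a)--(d) occurs. In case (S) the drift speed $c$ of an individual wave is determined only modulo $\omega$, and (c) refers to its continuation along the connected set. Our estimates are not uniform as $\rho_2$ or the shear tends to zero. Finally, the ellipticity that we exploit is the Kelvin--Helmholtz instability of short waves, so we make no claim of stability.

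The paper is organized as follows. Section 2 gives the equations of motion. Section 3 puts both problems into one variational form. Section 4 proves ellipticity at arbitrary amplitude. Section 5 derives from it a reduction to finite dimensions and a compactness theorem. Section 6 computes an equivariant degree and proves the main theorem.

\section{The Equations of Motion}

Let $x\in\R^d$ be the horizontal variable and $z$ the vertical one. We write $\nabla$ for the horizontal gradient and $\nb$ for the full spatial gradient. The interface is $z=\eta(x,t)$, with fluid $1$ below it and fluid $2$ above. By a choice of axes, frame and unit of mass, the far-field velocities are $U_1e_1$ and $U_2e_1$, with
\begin{equation}\label{frame}
\rho_1+\rho_2=1,\qquad \rho_1U_1+\rho_2U_2=0,\qquad U_1>0>U_2 .
\end{equation}
The constants in \eqref{dispersion} are $G=g(\rho_1-\rho_2)$ and $\sigma^2=\rho_1U_1^2+\rho_2U_2^2$.

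The velocity of fluid $j$ is $U_je_1+\nb\phi_j$, where $\phi_j$ is harmonic, horizontally periodic, and has finite Dirichlet energy per period. With $X_j=\partial_t+U_j\partial_{x_1}$, the conditions on the interface are
\begin{equation}\label{kinematic}
X_j\eta+\nabla\phi_j\cdot\nabla\eta=\partial_z\phi_j,\qquad j=1,2,
\end{equation}
and
\begin{equation}\label{dynamic}
\rho_1\left(X_1\phi_1+\tfrac12|\nb\phi_1|^2\right)-\rho_2\left(X_2\phi_2+\tfrac12|\nb\phi_2|^2\right)+G\eta=Q(t).
\end{equation}
The function $Q$ is arbitrary, since functions of time may be added to the potentials. We take $\eta$ to have horizontal mean zero. Put
$$\xi=(\rho_1\phi_1-\rho_2\phi_2)\big|_{z=\eta}.$$
The horizontal momentum per period, relative to the undisturbed flow, is $-\int\xi\,\nabla\eta\,dx$.

\section{Standing and Three-Dimensional Waves}

\subsection{A common setting}
We seek solutions which depend on $(x,t)$ only through a variable $\alpha\in\T=\R^2/\Lambda$, and we keep the letter $\eta$ for the profile on $\T$. Write $\partial=(\partial_1,\partial_2)$ for the gradient in $\alpha$. The two cases are
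$$
\begin{array}{lllll}
\text{(S)}& \alpha=(x-ct,\omega t),& Y=(-c,\omega),& \nabla=\partial_1,& \kappa(m)=|m_1|,\\[2pt]
\text{(T)}& \alpha=x-ct,& Y=-c,& \nabla=\partial,& \kappa(m)=|m|,
\end{array}
$$
with $\Lambda=(2\pi\Z)^2$ in case (S). In both cases
$$X_j=(Y+U_je_1)\cdot\partial ,$$
and $Y\in\R^2$ is an unknown. The fields $X_1$ and $X_2$ are independent exactly when $Y_2\neq0$.

Let $\Lambda^*$ be the dual lattice, so that the characters of $\T$ are $e^{im\cdot\alpha}$ with $m\in\Lambda^*$. The elements of $\Lambda'=\{m\in\Lambda^*:m_1\neq0\}$ are called \emph{modes}. We write $|D|$ for the Fourier multiplier $\kappa$, and we normalize the measure of $\T$ to be one. Our standing hypothesis is
\begin{equation}\label{hyp}
\begin{gathered}
\Omega(m)^2:=G\kappa(m)-\sigma^2m_1^2\neq0\quad\text{for all }m\in\Lambda',\\
\text{and in case (T),}\quad\Lambda'=\Lambda^*\setminus\{0\}.
\end{gathered}
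\end{equation}

For integers $n\geq0$, let $E^n$ be the Hilbert space of real functions $\eta=\sum_{m\in\Lambda'}\eta_me^{im\cdot\alpha}$ with finite norm
$$\|\eta\|_n^2=\sum_{m\in\Lambda'}\frac{|m|^{2n+2}}{\kappa(m)}\,|\eta_m|^2 .$$
Since $\kappa(m)\leq|m|$, we have $E^n\subset H^{n+1/2}(\T)$. In particular $E^3\subset C^2(\T)$. The inclusion $E^{n+1}\subset E^n$ is compact, and $\T$ acts isometrically on $E^n$ by translation.

\begin{definition}
A non-zero profile $\eta$ is \emph{one-phase} if $\partial_1\eta$ and $\partial_2\eta$ are linearly dependent functions, and \emph{two-phase} otherwise.
\end{definition}

In both cases the one-phase solutions are exactly the non-flat two-dimensional traveling waves. The two-phase profiles form an open subset of $E^3$.

\subsection{The variational principle}
Given $\eta$ and a constant vector field $X$ on $\T$, define
\begin{equation}\label{K}
K(\eta,X)=\max_\phi\left\{\int_\T(X\eta)\,\phi\big|_{z=\eta}\,d\alpha-\frac12\int_\T\int_{-\infty}^{\eta}|\nb\phi|^2\,dz\,d\alpha\right\}.
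\end{equation}
The maximizer is the harmonic function which satisfies $X\eta+\nabla\phi\cdot\nabla\eta=\partial_z\phi$ on $z=\eta$. In case (S) this is a separate Neumann problem for each $\alpha_2$. Reflection in $z$ turns the upper fluid into a lower one with interface $-\eta$. We therefore set
$$\J(\eta,Y)=\rho_1K(\eta,X_1)+\rho_2K(-\eta,X_2)-\frac G2\int_\T\eta^2\,d\alpha .$$
This functional is invariant under translations of $\eta$.

To study its regularity we flatten the domain. Let $\mathcal D=\T\times(-\infty,0)$, with coordinates $(\alpha,y)$, and let $\HH^n=H^n(\mathcal D)$. On $\mathcal D$ we write $\nb=(\nabla,\partial_y)$. Put
$$z=y+\tilde\eta,\qquad\tilde\eta=e^{\lambda y|D|}\eta .$$
For $0<\theta<1$ we have $\|\partial_y\tilde\eta\|_{L^\infty}\leq C\lambda\|\eta\|_{C^{1,\theta}}$. On any set bounded in $C^{1,\theta}$ we fix $\lambda>0$ so small that $|\partial_y\tilde\eta|\leq1/2$. The value of $K$ does not depend on $\lambda$. Define
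$$a=\sA\eta:=\nb\tilde\eta,\qquad b=\sB\eta:=\nb\,e^{y|D|}|D|^{-1}X\eta .$$
By Plancherel's theorem, $\sA$ and $\sB$ are bounded from $E^n$ to $\HH^n$ for each $n\geq0$, and $\sB$ is linear in $X$. Let $\sA^*,\sB^*:\HH^0\to E^0$ be their adjoints. All four operators commute with $\partial$, so the adjoints are bounded from $\HH^n$ to $E^n$.

Let $\GG^0$ be the closure in $\HH^0$ of the gradients $\nb\varphi$ of smooth functions with bounded support in $\overline{\mathcal D}$. Let $\Pi$ be the orthogonal projection onto $\GG^0$, and let $\GG^n=\GG^0\cap\HH^n$. Split vectors into horizontal and vertical parts as $a=(a',a_y)$, and put
$$W(a,v)=\frac{1+a_y}{2}|v'|^2-v_y\,a'\cdot v'+\frac{1+|a'|^2}{2(1+a_y)}\,v_y^2=:\frac12M(a)v\cdot v .$$
The symmetric matrix $M(a)$ is uniformly positive definite when $a$ is bounded and $|a_y|\leq1/2$, and $M(0)=I$. In the new coordinates \eqref{K} reads
\begin{equation}\label{Kflat}
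K(\eta,X)=\max_{v\in\GG^0}\int_{\mathcal D}\big(b\cdot v-W(a,v)\big).
\end{equation}
The maximizer is $v=\nb[\phi(\alpha,y+\tilde\eta)]$, and it is characterized by
\begin{equation}\label{veq}
\Pi M(a)v=b .
\end{equation}

\subsection{Mapping properties}

\begin{lemma}\label{neumann}
Let $n\geq3$. The projection $\Pi$ is bounded on $\HH^n$. If $M$ is symmetric and uniformly positive definite and $M-I\in\HH^n$, then $\Pi M$ is an isomorphism of $\GG^0$ and of $\GG^n$. The norm of the inverse is bounded in terms of $\|M-I\|_{\HH^n}$ and the lower bound for $M$.
\end{lemma}

\begin{proof}
For $f\in\HH^n$ consider the equation $\Pi(Mv-f)=0$ with $v\in\GG^0$. The Lax--Milgram theorem gives a unique solution, with $\|v\|_{\HH^0}\leq C\|f\|_{\HH^0}$.

Suppose that $v\in\HH^n$. Since $\Pi$ commutes with $\partial$, the same estimate applies to $\partial^\beta v$ for $|\beta|\leq n$, up to the commutator $[\partial^\beta,M]v$. Its $L^2$ norm is at most $C\|v\|_{\HH^{n-1}}$, by the Sobolev inequalities in three variables. The equation $\nb\cdot(Mv-f)=0$ and the symmetry of the matrix $\nb v$ express $\partial_yv$ in terms of $\nabla v$, $\nb f$ and $(\nb M)v$. Induction on the number of $y$-derivatives gives $\|v\|_{\HH^n}\leq C(\|f\|_{\HH^n}+\|v\|_{\HH^{n-1}})$, and interpolation removes the last term.

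If $M=I$ and $f$ has finitely many Fourier modes in $\alpha$, then so does $v$, and the expression for $\partial_yv$ shows that $v\in\HH^n$. By density, $\Pi$ is bounded on $\HH^n$. The general case follows by the method of continuity along $(1-t)I+tM$.
\end{proof}

For the two fluids we write $\sA_1=\sA$ and $\sA_2=-\sA$. We let $\sB_1$ and $\sB_2$ be the operators $\sB$ belonging to $X_1$ and $-X_2$. Thus $a_j=\sA_j\eta$, and $v_j$ solves $\Pi M(a_j)v_j=\sB_j\eta$. We collect these functions in
$$\ff=\ff[\eta,Y]=(a_1,v_1,a_2,v_2).$$

\begin{proposition}\label{formulation}{\bf (Variational formulation)}
Let $n\geq3$. The functional $\J$ is real-analytic on $E^n\times\R^2$. Its gradient in $\eta$, with respect to the inner product of $E^0$, is the real-analytic map $F:E^n\times\R^2\to E^n$ given by
\begin{equation}\label{F}
F(\eta,Y)=\sum_j\rho_j\left(\sB_j^*v_j-\sA_j^*W_a(a_j,v_j)\right)-G\mathsf C\eta ,
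\end{equation}
where $\mathsf C$ is the multiplier $\kappa(m)/|m|^2$. A smooth profile $\eta$ gives a solution of \eqref{kinematic} and \eqref{dynamic} if and only if $F(\eta,Y)=0$. Moreover,
\begin{equation}\label{momentum}
\partial_Y\J=\int_\T\xi\,\partial\eta\,d\alpha .
\end{equation}
\end{proposition}

\begin{proof}
The space $\HH^n$ is an algebra and $W$ is a rational function without poles on $|a_y|\leq1/2$. By Lemma \ref{neumann}, $v_j\in\HH^n$ depends analytically on $(\eta,Y)$. Since $v_j$ is a critical point in \eqref{Kflat}, differentiation gives \eqref{F}.

For the same reason we may differentiate \eqref{K} while holding fixed a smooth extension of the maximizer $\phi$. Variation of $X$ gives \eqref{momentum}. For the variation of $\eta$ in the direction $\zeta$, we integrate by parts and use $X(\phi|_{z=\eta})=X\phi+\phi_zX\eta$. The result is
\begin{equation}\label{firstvar}
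K'[\zeta]=-\int_\T\zeta\left(X\phi+\tfrac12|\nb\phi|^2\right)\Big|_{z=\eta}\,d\alpha .
\end{equation}
Hence $F=0$ if and only if the left side of \eqref{dynamic} has no Fourier component in $\Lambda'$. That is, it depends only on $\alpha_2$ in case (S) and is constant in case (T).
\end{proof}

By \eqref{momentum}, the equation $\partial_{Y_1}\J=0$ says that the mean momentum in the direction of the shear vanishes. We shall solve
\begin{equation}\label{system}
F(\eta,Y)=0,\qquad\partial_{Y_1}\J(\eta,Y)=0,
\end{equation}
and we write $s=\partial_{Y_2}\J$. In case (S), $s$ is the action of the periodic orbit. In case (T) it is the momentum across the shear, up to sign.

\begin{remark}\label{onephase}
A one-phase solution of \eqref{system} has $s=0$. Indeed, suppose $\vartheta\cdot\partial\eta=0$ with $\vartheta\neq0$. Then $\vartheta_2\neq0$, because the only element of $E^0$ with $\partial_1\eta=0$ is zero. By \eqref{momentum}, $0=\vartheta\cdot\partial_Y\J=\vartheta_2s$.
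\end{remark}

We also need a bound which involves only a H\"older norm of the slope.

\begin{lemma}\label{schauder}
Let $0<\theta<1$, and let $\eta,\eta'\in E^3$ and $Y$ satisfy $\|\eta\|_{C^{1,\theta}},\|\eta'\|_{C^{1,\theta}},|Y|\leq R$. There is $C=C(R,\theta)$ such that
$$\|\ff[\eta,Y]-\ff[\eta',Y]\|_{L^\infty(\mathcal D)}\leq C\|\eta-\eta'\|_{C^{1,\theta/2}} .$$
Moreover, $\|\ff(\cdot,y)\|_{C^{\theta/2}(\T)}\leq C$ for every $y$, and $\|\ff\|_{\HH^0}\leq C$.
\end{lemma}

\begin{proof}
In case (S) we argue for each fixed $\alpha_2$. The components of $a$ and $b$ are Poisson extensions of first derivatives of $\eta$ and of their Riesz transforms. Their $C^{\theta/2}$ and $L^2$ norms are therefore at most $C\|\eta\|_{C^{1,\theta/2}}$. Equation \eqref{veq} is the conormal problem for a uniformly elliptic operator in divergence form. The energy estimate and the Schauder estimate bound $v$ in $L^2\cap C^{\theta/2}$. Applied to the difference of two such equations, they give the first assertion. Taking $\eta'=0$ bounds $\ff$. Taking $\eta'=\eta(\cdot+h)$, for which $\|\eta-\eta'\|_{C^{1,\theta/2}}\leq C|h|^{\theta/2}$, gives H\"older continuity in both components of $\alpha$.
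\end{proof}

\section{Ellipticity}

Define vector fields on $\T$ by
$$w_j=Y+U_je_1+\nabla\phi_j\big|_{z=\eta},$$
where in case (S) the scalar $\nabla\phi_j$ stands for the vector $(\nabla\phi_j,0)$. They describe the motion of the two fluids along the interface. Since $\nabla\phi=v'-a'v_y/(1+a_y)$, they are smooth functions of $Y$ and of $\ff|_{y=0}$. In case (S),
\begin{equation}\label{slip}
\det(w_1,w_2)=\omega\gamma,
\end{equation}
where $\gamma$ is the jump in horizontal velocity across the interface. In case (T), $w_1$ and $w_2$ are the horizontal velocities in the frame of the wave. Put
$$\Gamma(\eta,Y)=\min_\T\det(w_1,w_2),\qquad\U=\{(\eta,Y)\in E^3\times\R^2:Y_2>0,\ \Gamma>0\}.$$
The set $\U$ is open. It contains $(0,Y)$ whenever $Y_2>0$, because $\Gamma(0,Y)=(U_1-U_2)Y_2$.

\begin{definition}
A subset of $\U$ is \emph{tame} if, for some $\theta\in(0,1)$, the quantities $\|\eta\|_{C^{1,\theta}}$, $|Y|$, $1/Y_2$ and $1/\Gamma$ are bounded on it.
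\end{definition}

Every point of $\U$ has a tame neighborhood, and the closure of a tame set lies in $\U$.

We use two expressions for the second variation. The first comes from \eqref{veq} and \eqref{F}. With $F'$ the derivative of $F$ in $\eta$,
\begin{equation}\label{Fprime}
\begin{gathered}
F'\zeta=\sum_j\rho_j\left(\sB_j^*\dot v_j-\sA_j^*(W_{aa}\sA_j\zeta+W_{av}\dot v_j)\right)-G\mathsf C\zeta,\\
\dot v_j=(\Pi M)^{-1}\left(\sB_j\zeta-\Pi W_{va}\sA_j\zeta\right).
\end{gathered}
\end{equation}
The coefficients are evaluated at $(a_j,v_j)$. Thus $F'$ extends to a bounded operator on $E^0$. On bounded sets, this operator is a Lipschitz function of $\ff\in L^\infty(\mathcal D)$.

The second expression lives on the interface. It is a form of the standard shape derivative formula \cite[Chapter 3]{La}. Let $\mathcal N_j$ be the Dirichlet--Neumann operator of fluid $j$, and let $T_j\zeta=\partial\cdot(w_j\zeta)$.

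\begin{lemma}\label{hessian}
For smooth $\eta,\zeta\in E^0$,
$$\langle F'\zeta,\zeta\rangle_0=\sum_j\rho_j\int_\T T_j\zeta\;\mathcal N_j^{-1}T_j\zeta\,d\alpha-\int_\T\mathfrak a\,\zeta^2\,d\alpha ,$$
where $\mathfrak a=G+\rho_1w_1\cdot\partial B_1-\rho_2w_2\cdot\partial B_2$ and $B_j=\partial_z\phi_j|_{z=\eta}$.
\end{lemma}

\begin{proof}
It suffices to treat the lower fluid, and we drop the index. Let $\dot\phi$ be the derivative of $\phi$, at a fixed point in space, when $\eta$ is varied in the direction $\zeta$. It is harmonic. Differentiating the kinematic condition gives
$$\dot\phi_z-\nabla\dot\phi\cdot\nabla\eta=X\zeta+\nabla\phi\cdot\nabla\zeta+\zeta\,(\nabla\phi_z\cdot\nabla\eta-\phi_{zz}).$$
Because $\phi$ is harmonic, the last bracket equals $\nabla\cdot(\nabla\phi|_{z=\eta})$. Hence $\mathcal N(\dot\phi|_{z=\eta})=T\zeta$.

The kinematic condition also reads $w\cdot\partial\eta=\phi_z$. Consequently, for any function $h(\alpha,z)$,
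$$w\cdot\partial\,(h|_{z=\eta})=(Xh+\nb\phi\cdot\nb h)\big|_{z=\eta}.$$
Differentiate \eqref{firstvar} and apply this identity with $h=\dot\phi$ and with $h=\phi_z$. We obtain
$$K''[\zeta,\zeta]=-\int_\T\zeta\,w\cdot\partial(\dot\phi|_{z=\eta})\,d\alpha-\int_\T\zeta^2\,w\cdot\partial B\,d\alpha .$$
An integration by parts in the first term completes the proof.
\end{proof}

\begin{theorem}\label{garding}{\bf (Ellipticity at arbitrary amplitude)}
For each tame set there are constants $\delta,C>0$ such that, at all of its points and for all $\zeta\in E^0$,
$$\langle F'\zeta,\zeta\rangle_0\geq\delta\|\zeta\|_0^2-C\|\zeta\|_{L^2}^2 .$$
\end{theorem}

\begin{proof}
We first take $\eta$ smooth. In this part of the proof, $\delta_1$ and $C_1$ depend only on bounds for $\|\ff\|_{L^\infty}$, $|Y|$, $1/Y_2$ and $1/\Gamma$. The constant $C_2$ may also depend on a bound for $\eta$ in $E^n$, with $n$ large. Norms without a subscript are those of $L^2(\T)$.

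The quantity $\frac12\int f\mathcal N_j^{-1}f$ is the maximum in \eqref{Kflat} with $X\eta$ replaced by $f$. Testing that maximum with a small multiple of $\nb e^{y|D|}|D|^{-1}f$ shows that $\int f\mathcal N_j^{-1}f\geq\delta_1\||D|^{-1/2}f\|^2$. Put
$$\tau=\sum_j\big\||D|^{-1/2}T_j\zeta\big\|.$$
Recall that $\|\zeta\|_0=\||D|^{-1/2}\partial\zeta\|$. We claim that
\begin{equation}\label{claim}
\|\zeta\|_0\leq C_1\tau+C_2\|\zeta\| .
\end{equation}

In case (S), $T_j\zeta=\omega\partial_2\zeta+\partial_1(w_{j1}\zeta)$, where $w_{j1}$ is the first component of $w_j$. Therefore
$$T_1\zeta-T_2\zeta=\partial_1(\gamma\zeta),$$
and so $\||D|^{1/2}(\gamma\zeta)\|\leq\tau$. The commutator of $|D|^{1/2}$ with a smooth function is bounded on $L^2$. Since $\gamma\geq\Gamma/\omega$, it follows that $\||D|^{1/2}\zeta\|\leq C_1\tau+C_2\|\zeta\|$. Next,
$$\omega\big\||D|^{-1/2}\partial_2\zeta\big\|\leq\tau+\big\||D|^{1/2}(w_{11}\zeta)\big\|\leq\tau+C_1\big\||D|^{1/2}\zeta\big\|+C_2\|\zeta\| .$$
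These two bounds give \eqref{claim}.

In case (T), inverting the matrix with rows $w_1,w_2$ gives
$$\partial_i\zeta=\sum_j\beta_{ij}\left(T_j\zeta-\zeta\,\partial\cdot w_j\right),\qquad|\beta_{ij}|\leq C_1 .$$
Apply $J=(1+|D|^2)^{-1/4}$, which is comparable to $|D|^{-1/2}$ on functions of mean zero. The operator $[J,\beta_{ij}]T_j$ has order $-1/2$, so it is bounded on $L^2$, and \eqref{claim} follows.

By Lemma \ref{hessian} and \eqref{claim},
\begin{equation}\label{smoothgarding}
\langle F'\zeta,\zeta\rangle_0\geq\delta_2\|\zeta\|_0^2-C_2\|\zeta\|^2,
\end{equation}
where $\delta_2>0$ depends only on $\delta_1$, $C_1$ and the densities.

Now let $(\eta,Y)$ range over a tame set, and let $\eta_\ep$ be the mollification of $\eta$ at scale $\ep$. By Lemma \ref{schauder}, replacing $\eta$ by $\eta_\ep$ changes $\ff$ by $O(\ep^{\theta/2})$ in $L^\infty$. It therefore changes $\Gamma$, and the operator $F'$ on $E^0$, by $O(\ep^{\theta/2})$. For small $\ep$, \eqref{smoothgarding} holds at $(\eta_\ep,Y)$ with $\delta_2$ independent of $\ep$ and with $C_2$ depending only on $\ep$ and the tame set. It remains to fix $\ep$ so that $F'$ changes by at most $\delta_2/2$.
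\end{proof}

\section{Reduction to Finite Dimensions and Compactness}

\subsection{Elimination of the high modes}
For $N>0$, let $\sP$ be the projection onto the modes with $|m|\leq N$. Let $E_N$ be its range and $\sQ=I-\sP$.

\begin{lemma}\label{coercive}
Each point of $\U$ has a neighborhood on which, for some $\delta>0$ and $N$,
\begin{equation}\label{high}
\langle F'\zeta,\zeta\rangle_3\geq\delta\|\zeta\|_3^2\qquad\text{for all }\zeta\in\sQ E^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $4\delta$ be the coercivity constant of Theorem \ref{garding} for a tame neighborhood of the point. Consider first a smooth $\eta$ in this neighborhood. The operator \eqref{Fprime} is built from operators commuting with $\partial$, multiplications by smooth functions, and $(\Pi M)^{-1}$. Also
$$[\partial_i,(\Pi M)^{-1}]=-(\Pi M)^{-1}\,\Pi(\partial_iM)\,(\Pi M)^{-1}.$$
Hence all iterated commutators of $F'$ with $\partial_1,\partial_2$ are bounded on $E^0$, and $\|[\partial^\beta,F']\zeta\|_0\leq C\|\zeta\|_2$ for $|\beta|=3$. The inner product of $E^3$ is the sum of the $E^0$ inner products of all ordered third derivatives. Theorem \ref{garding} therefore gives
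$$\langle F'\zeta,\zeta\rangle_3\geq(4\delta-C/N)\|\zeta\|_3^2\qquad\text{for }\zeta\in\sQ E^3 .$$
As an operator on $E^3$, $F'$ depends continuously on $(\eta,Y)\in E^3\times\R^2$. Choose the smooth $\eta$ so close to the given point that $F'$ differs by at most $\delta$, and then take $N$ large. This proves \eqref{high} with constant $2\delta$ at the given point, and with constant $\delta$ nearby.
\end{proof}

\begin{proposition}\label{reduction}{\bf (Finite-dimensional reduction)}
Let $\mathcal K\subset\U$ be a compact, translation-invariant set of zeros of $F$. There are $N$, an invariant open set $\mathcal V\subset E_N\times\R^2$, and an equivariant real-analytic map $q:\mathcal V\to\sQ E^3$ with the following properties.
\begin{enumerate}[(i)]
\item The map $\iota(p,Y)=(p+q(p,Y),Y)$ takes $\mathcal V$ into $\U$, and its range contains $\mathcal K$. On its range $\sQ F=0$ and \eqref{high} holds.
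\item The function $\J_N=\J\circ\iota$ satisfies $\partial_Y\J_N=(\partial_Y\J)\circ\iota$, and $\partial_p\J_N=0$ if and only if $F\circ\iota=0$.
\item Near any point $(0,Y)\in\mathcal V$ we have $q=O(|p|^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{coercive} and compactness, there are $r$, $\delta$ and $N$ such that the $3r$-neighborhood of $\mathcal K$ lies in $\U$ and \eqref{high} holds on it. Increase $N$ until $\|\sQ\eta\|_3<r$ on $\mathcal K$.

Let $(p,Y)$ be within distance $r$ of $\{(\sP\eta,Y'):(\eta,Y')\in\mathcal K\}$. By \eqref{high}, the map $q\mapsto\sQ F(p+q,Y)$ is strongly monotone on the ball $\|q\|_3<r$ of $\sQ E^3$. So it has at most one zero there. Let $\mathcal V$ be the set of such $(p,Y)$ for which a zero exists. By the Lax--Milgram and implicit function theorems, $\mathcal V$ is open and the zero is an analytic function of $(p,Y)$. By uniqueness it is equivariant, and $q(0,Y)=0$. This proves (i), and (ii) follows from the chain rule. Finally, $F'(0,Y)$ is a Fourier multiplier, so $\partial_pq(0,Y)=0$.
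\end{proof}

\begin{remark}\label{analytic}
Apply the proposition to the orbit of a single zero $(\eta,Y)\in\U$ of $F$. With $p=\sP\eta$, the translates of $\eta$ are
$$\eta(\cdot+h)=p(\cdot+h)+q(p(\cdot+h),Y).$$
The right side is an analytic function of $h$ with values in $E^3$. Hence $\eta$ is real-analytic and lies in every $E^n$.
\end{remark}

\subsection{Compactness}

\begin{proposition}\label{compact}{\bf (A priori bound)}
A tame set of zeros of $F$ is bounded in $E^4\times\R^2$. In particular, it is precompact in $E^3\times\R^2$.
\end{proposition}

\begin{proof}
The solutions are smooth by Remark \ref{analytic}. All constants below depend only on the tame set. Let $\mathcal E$ be the sum of $\|\eta\|_4$ and the norms $\|\partial^\beta\ff\|_{\HH^0}$ with $|\beta|=4$.

Fix $\beta$ with $|\beta|=4$ and put $\zeta=\partial^\beta\eta$. By the chain rule,
$$\partial^\beta W_v=M\partial^\beta v+W_{va}\partial^\beta a+R_v,\qquad\partial^\beta W_a=W_{av}\partial^\beta v+W_{aa}\partial^\beta a+R_a .$$
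Each term of the remainders is a bounded function times a product of at least two $\alpha$-derivatives of $\ff$, with positive orders adding up to $4$. Let $R$ denote the collection of all these remainders, for all $\beta$ and both fluids. We claim that for every $\ep>0$
\begin{equation}\label{remainder}
\|R\|_{\HH^0}\leq\ep\,\mathcal E+C_\ep .
\end{equation}

Fix $y$, let $f=\ff(\cdot,y)$, and let $f_\mu$ be its mollification on $\T$ at scale $\mu$. Lemma \ref{schauder} gives $\|f-f_\mu\|_{L^\infty}\leq C\mu^{\theta/2}$. For $1\leq k\leq3$, apply the Gagliardo--Nirenberg inequality to $f-f_\mu$ and a direct estimate to $f_\mu$. This gives
$$\|\partial^kf\|_{L^{8/k}}\leq C\|f-f_\mu\|_{L^\infty}^{1-k/4}\|f\|_{H^4}^{k/4}+C_\mu\|f\|_{L^\infty}^{1-k/4}\|f\|_{L^2}^{k/4}.$$
For small $\mu$ the right side is at most $(\ep\|f\|_{H^4}+C_\ep\|f\|_{L^2})^{k/4}$. By H\"older's inequality, each product in $R(\cdot,y)$ has $L^2$ norm at most $\ep\|f\|_{H^4}+C_\ep\|f\|_{L^2}$. Square, integrate in $y$, and use the bound on $\|\ff\|_{\HH^0}$. After renaming $\ep$, this is \eqref{remainder}.

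Now apply $\partial^\beta$ to \eqref{veq} and compare with \eqref{Fprime}. We find $\partial^\beta v_j=\dot v_j-(\Pi M)^{-1}\Pi R_v$, and hence
$$\|\partial^\beta\ff\|_{\HH^0}\leq C\|\zeta\|_0+C\|R\|_{\HH^0}.$$
Applying $\partial^\beta$ to the equation $F=0$ gives $\|F'\zeta\|_0\leq C\|R\|_{\HH^0}$. Theorem \ref{garding} then yields
$$\|\zeta\|_0\leq C\|R\|_{\HH^0}+C\|\zeta\|_{L^2}.$$
Since $E^4\subset H^{9/2}$, interpolation gives $\|\zeta\|_{L^2}\leq\ep\|\eta\|_4+C_\ep$. Summing over $\beta$, we conclude that $\mathcal E\leq C\ep\,\mathcal E+C_\ep$. For small $\ep$ this bounds $\mathcal E$.
\end{proof}

\section{Global Bifurcation}

\subsection{General considerations}
Solutions of \eqref{system} come in orbits of $\T$, and the linear problem may have a kernel of high dimension. In place of the Leray--Schauder degree we use the degree for equivariant gradient maps due to G\k{e}ba \cite{Ge}; see also the survey \cite{Ry}. We need only the following properties, in finite dimensions.

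\begin{theorem}\label{degree}{\bf (Equivariant gradient degree)}
Let the torus $\T$ act orthogonally on a finite-dimensional space $V$. Let $\OO\subset V$ be bounded, open and invariant. Let $\Phi$ be a smooth invariant function near $\overline\OO$ with no critical points on $\partial\OO$. For each closed subgroup $H\subset\T$ there is an integer $\deg_H(\Phi,\OO)$, and these integers satisfy the following.
\begin{enumerate}[(i)]
\item If the critical points in $\OO$ lie in finitely many disjoint invariant open subsets, then $\deg_H(\Phi,\OO)$ is the sum of the degrees on these subsets. It is zero if there are no critical points.
\item The degree is unchanged by homotopies of invariant functions without critical points on $\partial\OO$.
\item Suppose that the critical set in $\OO$ is a single orbit, with isotropy group $H_0$, and that the Hessian is non-degenerate normal to the orbit. Then $\deg_H=0$ unless $H\subset H_0$. Moreover $\deg_{H_0}=(-1)^\nu$, where $\nu$ is the Morse index of the Hessian on the subspace fixed by $H_0$.
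\end{enumerate}
\end{theorem}

The solutions of \eqref{system} with a given value of $s$ are the critical points of $\J(\eta,Y)-sY_2$ in the variables $(\eta,Y)$. We shall use $s$ as the homotopy parameter.

\subsection{Waves near the flat state}
From \eqref{Kflat} and \eqref{frame},
\begin{equation}\label{quadratic}
\begin{gathered}
\J(\eta,Y)=\frac12\sum_{m\in\Lambda'}D_m(Y)|\eta_m|^2+O(\|\eta\|_3^3),\\
D_m(Y)=\frac{(Y\cdot m)^2-\Omega(m)^2}{\kappa(m)} .
\end{gathered}
\end{equation}
On compact subsets of the half-plane $Y_2>0$ we have
\begin{equation}\label{nosmall}
D_m(Y)\geq\delta\,\frac{|m|^2}{\kappa(m)}-G .
\end{equation}
Thus only finitely many modes can be \emph{resonant} there, in the sense that $D_m(Y)=0$.

Let $\BB$ be the set of $Y$ for which there are stable modes $m,m'$ with
\begin{equation}\label{B}
Y\cdot m=\Omega(m),\qquad Y\cdot m'=\Omega(m'),\qquad e_2=\lambda m+\lambda'm'
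\end{equation}
for some $\lambda,\lambda'>0$. No mode is parallel to $e_2$, so $m$ and $m'$ are independent and determine $Y$. Also $Y_2=\lambda\Omega(m)+\lambda'\Omega(m')>0$. By \eqref{nosmall}, $\BB$ meets each compact subset of the half-plane in a finite set.

In case (S), the modes $(\pm k,1)$ with $k$ stable give the point $(0,\Omega(k))\in\BB$. It corresponds to the linear standing wave $\cos kx\,\cos\Omega(k)t$. In case (T), $\BB$ is infinite, because all modes with $m_1$ bounded and $m_2$ large are stable.

\begin{lemma}\label{nearflat}
Let $(\eta^n,Y^n)$ be solutions of \eqref{system} with $\eta^n\neq0$ which converge to $(0,Y^*)\in\U$. Then $Y^*\in\BB$ and $\liminf s_n/\|\eta^n\|_3^2>0$.
\end{lemma}

\begin{proof}
The operator $F'(0,Y^*)$ is the multiplier $D_m(Y^*)\kappa(m)/|m|^2$. By \eqref{nosmall}, it is bounded away from zero except at the finitely many resonant modes. Therefore any subsequence of $\eta^n/\|\eta^n\|_3$ has a further subsequence which converges in $E^3$ to some $\zeta\neq0$ composed of resonant modes. Along it, $\partial_Y\J/\|\eta^n\|_3^2=s_ne_2/\|\eta^n\|_3^2$ converges to
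\begin{equation}\label{cone}
s^*e_2=\sum_m\frac{(Y^*\cdot m)\,m}{\kappa(m)}\,|\zeta_m|^2 .
\end{equation}
Taking the scalar product with $Y^*$ gives
$$s^*Y_2^*=\sum_m\frac{\Omega(m)^2}{\kappa(m)}|\zeta_m|^2,$$
which is positive by \eqref{hyp}. Hence $s^*>0$.

The terms $\pm m$ in \eqref{cone} are equal. So $e_2$ is a non-negative combination of modes with $Y^*\cdot m=\Omega(m)>0$. By Carath\'eodory's theorem two such modes suffice, and one does not. Thus $Y^*\in\BB$.
\end{proof}

\subsection{Computation of the degree}
For fixed $N$, let
$$\Psi_s(p,Y)=\frac12\sum_{|m|\leq N}D_m(Y)|p_m|^2-sY_2,\qquad(p,Y)\in E_N\times\R^2 .$$
When $s>0$, a point is critical for $\Psi_s$ exactly when $p$ is composed of resonant modes and
\begin{equation}\label{critical}
se_2=\sum_m\frac{(Y\cdot m)\,m}{\kappa(m)}\,|p_m|^2 .
\end{equation}
As in the last proof, this forces $Y\in\BB$. It also forces $|p|\leq C\sqrt s$ when $Y$ is bounded.

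\begin{proposition}\label{positive}{\bf (Bifurcation points cannot cancel)}
Let $Y^1,\dots,Y^L\in\BB$, with $L\geq1$, and suppose that all modes resonant at these points have $|m|\leq N$. Let $B$ be a union of disjoint open discs centered at these points, whose closure contains no other point of $\BB$. If $R$ is large enough, then for each $s>0$ there is a subgroup $H$ with
$$\deg_H\big(\Psi_s,\{|p|<R\sqrt s\}\times B\big)>0 .$$
\end{proposition}

\begin{proof}
For large $R$ there are no critical points on the boundary. For the stable modes with $|m|\leq N$, replace $\Omega(m)$ by nearby numbers $\tilde\Omega(m)=\tilde\Omega(-m)>0$. Choose them so that no two of the lines $Y\cdot m=\tilde\Omega(m)$ coincide and no three meet. A small change of this kind does not alter the degree.

At a critical point of the perturbed function, $Y$ lies on at most two of the lines. By \eqref{critical} it lies on exactly two, belonging to independent modes $m$ and $m'$. Equation \eqref{critical} then determines $|p_m|$ and $|p_{m'}|$, and both are positive. The torus acts transitively on the pair of phases of $p_m$ and $p_{m'}$. So the critical set consists of finitely many orbits, each with a finite isotropy group
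$$H_0=\{h\in\T:m\cdot h,\ m'\cdot h\in2\pi\Z\}.$$

Normal to such an orbit the Hessian is block diagonal. Each pair of modes $\pm m''$ other than $\pm m$ and $\pm m'$ contributes a non-zero multiple of the identity on a two-dimensional space. The subspace of this space fixed by $H_0$ is either all of it or zero. In the remaining variables $(|p_m|,|p_{m'}|;Y)$ the Hessian has the form
$$\begin{pmatrix}0&Z\\Z^{\mathsf T}&*\end{pmatrix}.$$
The rows of $Z$ are positive multiples of $m$ and $m'$, so $Z$ is invertible. This block is therefore non-degenerate with index $2$, and its variables are fixed by $H_0$. Thus every orbit is non-degenerate and has $\nu$ even.

There is at least one critical orbit. To see this, let $\mathcal M$ be the set of modes with $Y^1\cdot m=\Omega(m)>0$, and maximize $Y_2$ subject to
$$Y\cdot m\leq\tilde\Omega(m)\qquad\text{for all }m\in\mathcal M .$$
Fix a small $t>0$. If the perturbation is small enough, $(1-t)Y^1$ is admissible. By \eqref{B}, the admissible points with $Y_2\geq(1-t)Y_2^1$ lie in a small triangle near $Y^1$, contained in $B$. So the maximum is attained in $B$. At a maximizer, $e_2$ is a non-negative combination of the modes whose constraints are active. This provides a solution $p$ of \eqref{critical}, and $|p|<R\sqrt s$ if $R$ is large.

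Finally, let $H$ be maximal among the isotropy groups of the critical orbits. By Theorem \ref{degree}, $\deg_H$ is the number of orbits with isotropy group $H$, which is positive.
\end{proof}

\subsection{Application of the degree}
Let $\widehat\SSS$ consist of the solutions of \eqref{system} in $\U$ with $\eta\neq0$, together with the points of $\{0\}\times\BB$. Let $\SSS$ be what remains of $\widehat\SSS$ when the one-phase solutions are removed.

By Lemma \ref{nearflat}, $\widehat\SSS$ is closed in $\U$. By Proposition \ref{compact}, it is locally compact. The subset $\SSS$ is relatively open in $\widehat\SSS$. This is clear at a two-phase solution. Near a flat point, the non-flat solutions have $s>0$ by Lemma \ref{nearflat}, so they are two-phase by Remark \ref{onephase}.

\begin{theorem}\label{technical}{\bf (Global bifurcation)}
Assume \eqref{hyp}. Let $Y^*\in\BB$, and let $\CC$ be the connected component of $\SSS$ which contains $(0,Y^*)$. Then $\CC$ is not compact. Moreover,
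\begin{enumerate}[(I)]
\item either $\CC$ is not tame;
\item or the closure of $\CC$ contains a non-flat one-phase solution of \eqref{system}.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\CC$ is compact. A compact component of a locally compact Hausdorff space lies in a compact open subset. So there is a compact set $\mathcal K$ with $\CC\subset\mathcal K\subset\SSS$ which is relatively open in $\widehat\SSS$. Since orbits are connected, $\mathcal K$ is invariant.

Apply Proposition \ref{reduction} to $\mathcal K$. The set $\iota^{-1}(\widehat\SSS\setminus\mathcal K)$ is closed in $\mathcal V$ and is disjoint from the compact set $\iota^{-1}(\mathcal K)$. We may therefore choose a bounded invariant open neighborhood $\OO$ of $\iota^{-1}(\mathcal K)$ whose closure lies in $\mathcal V$ and misses $\iota^{-1}(\widehat\SSS\setminus\mathcal K)$. Put
$$\Phi_s(p,Y)=\J_N(p,Y)-sY_2 .$$
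The critical points of $\Phi_s$ in $\overline\OO$ with $p\neq0$ correspond to the non-flat points of $\mathcal K$ with that value of $s$. None of them lies on $\partial\OO$. Critical points with $p=0$ occur only for $s=0$. For large $|s|$ there are no critical points in $\overline\OO$. By homotopy invariance,
\begin{equation}\label{zero}
\deg_H(\Phi_s,\OO)=0\qquad\text{for all }s\neq0\text{ and all }H .
\end{equation}

By Lemma \ref{nearflat} there is $r>0$ such that every point of $\mathcal K$ with $0<|p|\leq r$ has $s>0$. By compactness, there is $s_0>0$ such that those with $|p|=r$ have $s\geq s_0$. Let
$$\OO_{\rm in}=\OO\cap\{|p|<r\},\qquad\OO_{\rm out}=\OO\cap\{|p|>r\}.$$
The degree of $\Phi_s$ on $\OO_{\rm out}$ is defined and constant for $|s|<s_0$. For $s<0$ there are no critical points in $\OO_{\rm in}$, so \eqref{zero} shows that this constant is zero. Using \eqref{zero} again,
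\begin{equation}\label{inner}
\deg_H(\Phi_s,\OO_{\rm in})=0\qquad\text{for }0<s<s_0\text{ and all }H .
\end{equation}

Let $(0,Y^1),\dots,(0,Y^L)$ be the flat points of $\mathcal K$; they include $(0,Y^*)$. By \eqref{high}, the modes resonant at these points have $|m|\leq N$. Choose $B$ as in Proposition \ref{positive}, with $\{0\}\times\overline B\subset\OO$. As $s\downarrow0$, the critical points of $\Phi_s$ in $\OO_{\rm in}$ can accumulate only at points of $\mathcal K$ with $|p|\leq r$ and $s=0$. These are the flat points. By Lemma \ref{nearflat}, for large $R$ and small $s$ all of these critical points lie in
$$\OO_s=\{|p|<R\sqrt s\}\times B\subset\OO_{\rm in}.$$

Substitute $p=\sqrt s\,\tilde p$. By \eqref{quadratic} and Proposition \ref{reduction}(iii),
$$s^{-1}\Phi_s(\sqrt s\,\tilde p,Y)\longrightarrow\Psi_1(\tilde p,Y)=s^{-1}\Psi_s(\sqrt s\,\tilde p,Y)$$
in $C^1$ on $\{|\tilde p|\leq R\}\times\overline B$ as $s\downarrow0$. The gradient of $\Psi_1$ does not vanish on the boundary of this set. Hence, for small $s$, the linear homotopy from $\Phi_s$ to $\Psi_s$ has no critical points on $\partial\OO_s$. It follows that
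$$\deg_H(\Phi_s,\OO_{\rm in})=\deg_H(\Psi_s,\OO_s)\qquad\text{for all }H .$$
By Proposition \ref{positive} the right side is positive for some $H$, which contradicts \eqref{inner}. So $\CC$ is not compact.

Now suppose that $\CC$ is tame. By Proposition \ref{compact} its closure is a compact subset of $\widehat\SSS$. Since $\CC$ is closed in $\SSS$ and is not compact, the closure contains a point of $\widehat\SSS\setminus\SSS$. This is (II).
\end{proof}

It remains to translate (I) and (II) into physical terms.

\begin{proof}[Proof of Theorem \ref{main}]
The assumptions of the theorem are exactly \eqref{hyp}. In case (S) take $Y^*=(0,\Omega(k))$. In case (T), after reversing the $x_2$-axis if necessary, the two given modes define a point $Y^*\in\BB$ by \eqref{B}. Let $\CC$ be as in Theorem \ref{technical}.

The non-flat members of $\CC$ are two-phase. By Remark \ref{analytic} and Proposition \ref{formulation}, they are solutions of the equations of motion with real-analytic interfaces and zero mean momentum along the shear. Since $\BB$ is discrete and $\CC$ is connected and not compact, every flat point of $\CC$ is a limit of non-flat ones. Alternative (II) gives outcome (d), because $\partial_Y\J=0$ at a one-phase solution by Remark \ref{onephase}. It therefore suffices to show that $\CC$ is tame if (a), (b) and (c) all fail.

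In case (T), this failure bounds $\|\eta\|_{C^{1,\theta}}$ for some $\theta$, together with $1/\Gamma$ and $|Y|$. We must still bound $1/Y_2$. Let $\psi_j=\phi_j|_{z=\eta}$. The kinematic condition gives
$$Y+U_je_1+\partial\psi_j=(I+\partial\eta\otimes\partial\eta)\,w_j .$$
Take the determinant of these two vectors and integrate over $\T$. The terms containing $\psi_j$ integrate to zero, so
$$(U_1-U_2)Y_2=\int_\T(1+|\partial\eta|^2)\det(w_1,w_2)\,d\alpha\geq\Gamma .$$
Thus $\CC$ is tame.

In case (S), the failure of (a), (b) and (c) bounds $|c|$, $1/\omega$, $1/\gamma$, and the $C^{1,\theta}$ norm of the interface in the variables $(x,t)$. By \eqref{slip}, we need only bound $\omega$. Take a non-flat point of $\CC$ with $\omega\geq1$, and let $n$ be the integer part of $\omega$. The same physical wave is described by
$$\eta'(\alpha)=\eta(\alpha_1,n\alpha_2),\qquad Y'=(-c,\omega/n).$$
Since $1\leq\omega/n<2$, these pairs form a tame set of zeros of $F$. The function $\zeta=\partial_2\eta'$ is non-zero, and $F'\zeta=0$ by translation invariance. All of its modes have $|m|\geq n$, so $\|\zeta\|_0^2\geq n\|\zeta\|_{L^2}^2$. Theorem \ref{garding} now gives $\delta n\leq C$. Hence $\omega$ is bounded and $\CC$ is tame.
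\end{proof}

\begin{remark}
The wave in outcome (d) is of Kelvin--Helmholtz type. If $\eta$ depends only on $m\cdot\alpha$, the two kinetic terms of $\J$ are $\rho_j\mu_j\,((Y+U_je_1)\cdot m)^2$, with $\mu_j>0$ independent of $Y$. The equation $\partial_Y\J=0$ then forces the numbers $(Y+U_je_1)\cdot m$ to have opposite signs. In other words, the two fluids stream past this wave in opposite directions.
\end{remark}

\end{document}
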